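\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\SU}{\mathrm{SU}(1,1)}
\newcommand{\su}{\mathrm{su}(1,1)}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A Short Proof of A.C.\ Spectrum for CMV Matrices]{A Short Proof of Absolute Continuity for CMV Matrices With Small Quasi-Periodic Verblunsky Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


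\begin{abstract}
Li, Damanik, and Zhou showed that small analytic quasi-periodic Verblunsky coefficients with Diophantine frequency lead, for every phase, to spectral measures that are purely absolutely continuous on the essential spectrum. We give a short self-contained proof, which requires only finitely many derivatives. The resonant spectral parameters are handled by Bessel's inequality and a dimension count.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the spectral type of CMV matrices whose Verblunsky coefficients are small and quasi-periodic. General references for CMV matrices are \cite{Simon1,Simon2}.

A probability measure on $\partial\D$ with infinite support is encoded by the coefficients $\{\alpha_n\}_{n\ge0}\subset\D$ in the recursion for its orthogonal polynomials. These \emph{Verblunsky coefficients} determine a five-diagonal unitary operator $\mathcal C$ on $\ell^2(\Z_+)$, the \emph{standard CMV matrix}. The original measure is the spectral measure of $\delta_0$, and is called the \emph{canonical spectral measure}. A two-sided sequence determines in the same way an \emph{extended CMV matrix} $\mathcal E$ on $\ell^2(\Z)$. Both are written down in Section~\ref{sec.2}.

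Given $\alpha:\T^d\to\D$ and $\omega\in\R^d$, we denote by $\mathcal C_x$ and $\mathcal E_x$ the matrices with coefficients
\begin{equation}\label{e.setting}
\alpha_n(x)=\alpha(x+(n-1)\omega),\qquad x\in\T^d=\R^d/\Z^d.
\end{equation}
We write $\omega\in\mathrm{DC}(\kappa,\tau)$ if
$$
\dist(\langle k,\omega\rangle,\Z)\ge\kappa|k|^{-\tau}\quad\text{for all }k\in\Z^d\setminus\{0\}.
$$
Here $|k|$ is the maximum norm; another choice of norm only changes $\kappa$.

In the notes to \cite[Section~10.16]{Simon2}, Simon asked for a proof of absolute continuity when such coefficients are small. Li, Damanik, and Zhou \cite{LDZ} gave one for
\begin{equation}\label{e.setting2}
\alpha(x)=\lambda e^{2\pi ih(x)},\qquad h\in C^\omega_r(\T^d,\R),
\end{equation}
that is, for real $h$ with a bounded holomorphic extension to $\{|\Im x|<r\}$. We prove their theorem in the following more general form.

\begin{Theorem}\label{t.main}
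Let $\kappa,\tau>0$. There are $\ell=\ell(d,\tau)$ and $\epsilon_0=\epsilon_0(d,\kappa,\tau)>0$ such that, if $\omega\in\mathrm{DC}(\kappa,\tau)$ and $\|\alpha\|_{C^\ell}\le\epsilon_0$, then for every $x\in\T^d$:
\begin{itemize}
\item The spectrum of $\mathcal E_x$ is purely absolutely continuous.
\item The canonical spectral measure of $\mathcal C_x$ is purely absolutely continuous on $\Sigma=\sigma_{\mathrm{ess}}(\mathcal C_x)$, and no connected component of $\partial\D\setminus\Sigma$ contains more than one eigenvalue of $\mathcal C_x$.
\end{itemize}
In particular, for each $h\in C^\omega_r(\T^d,\R)$ there is $\lambda_0>0$ such that these conclusions hold for \eqref{e.setting2} whenever $0<\lambda<\lambda_0$.
\end{Theorem}

\begin{Remark}
(a) The last assertion is \cite[Theorem~1.1]{LDZ}. It follows from the rest of the theorem because Cauchy's estimates give
$$
\|\lambda e^{2\pi ih}\|_{C^\ell}\le c(d,r,\ell)\,\lambda\exp\Big(2\pi\sup_{|\Im x|<r}|h(x)|\Big).
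$$

(b) Thus $\lambda_0$ depends on $d,r,\kappa,\tau$ and on a bound for $h$. In \cite{LDZ}, where $h$ is fixed, the threshold is written $\lambda_0(r,\kappa,\tau)$, but the smallness condition in Section~4 of that paper contains the same exponential factor. We show in Appendix~\ref{app} that the dependence on $h$ cannot be removed.

(c) The theorem includes the $C^\infty$ case, which is pointed out in a remark in \cite{LDZ}. Our value of $\ell$ is large, and we have not tried to reduce it.
\end{Remark}

For Schr\"odinger operators, the corresponding result goes back to Dinaburg--Sinai \cite{DS} and Eliasson \cite{Eli92}; see also Avila--Jitomirskaya \cite{AJ} and Avila \cite{Avi}. The proof in \cite{LDZ} combines a KAM proposition from \cite{CCYZ,LYZZ} with the strategy of \cite{Avi}, which is to show that the sets of spectral parameters that are resonant at successive scales have summable spectral measure. Each such set is covered by short arcs. The measure of one arc is estimated by the Jitomirskaya--Last inequality, together with a maximum principle in the two-sided case. The number of arcs is estimated through the rotation number and a lower bound for the density of states. That bound rests in turn on the Thouless formula and on H\"older estimates for the Lyapunov exponent and the density of states. Gap edges require a further argument. Avila's strategy is also the one followed by Cai \cite{Cai} for finitely differentiable potentials and, recently, by Wang--You \cite{WY} for rough potentials and by Yang--Li--Zhou \cite{YLZ} for quantum walks.

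We keep the Borel--Cantelli argument of \cite{Avi}, but replace this entire chain of estimates with one observation. Let $u(z)$ be the generalized eigenfunction, restricted to $L$ sites, and let $V$ be a space of sequences that does not depend on $z$. By Bessel's inequality,
\begin{equation}\label{e.idea}
\int_{\{z\,:\,u(z)\text{ is close to }V\}}\|u(z)\|^2\,d\mu(z)\le3\dim V.
\end{equation}
If $z$ is resonant at scale $N$, then up to a sign the cocycle is nearly conjugate to the identity. Hence $u(z)$ is close to a trigonometric polynomial of degree $N^2$ sampled along the orbit, and this remains true for a time $L$ that is a high power of $N$. So $\dim V$ is of order $N^{2d}$, while $\|u(z)\|^2$ is much larger. Therefore the resonant set has small measure, and we never need to know where on the circle it lies. The same inequality takes care of gap edges and of bounded solutions, on the half-line and on the whole line at once.

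Since this argument tolerates polynomial losses, a crude KAM scheme suffices, and we prove it in full. Apart from the spectral theorem and Weyl's results on the essential spectrum, the only external input to Theorem~\ref{t.main} is the differentiation theorem for singular measures.

Several ingredients are borrowed. The KAM step, with its removal of a resonance by a rotation, is that of Moser--P\"oschel \cite{MP} and Eliasson \cite{Eli92}, in the $\SU$ form used in \cite{HY,CCYZ}. Weighted Fourier algebras are a familiar setting for it; see, for example, \cite{WY}. Integrating the squares of solutions against the spectral measure is a device of Last--Simon \cite{LS}. The auxiliary facts in Subsections~\ref{ss.disc} and~\ref{ss.red} are known, and are reproved for completeness. What we believe to be new is the use of \eqref{e.idea} for the resonant sets.

Section~\ref{sec.2} sets up the generalized eigenfunctions. Section~\ref{sec.3} contains the KAM scheme, and Section~\ref{sec.4} the dimension count. Theorem~\ref{t.main} is proved in Section~\ref{sec.5}. Appendix~\ref{app}, which is not needed for the proof, concerns the dependence of $\lambda_0$ on $h$.

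\section{Preliminaries}\label{sec.2}

\subsection{CMV Matrices and Their Factorization}

Put $\rho_n=(1-|\alpha_n|^2)^{1/2}$ and let the symmetric unitary matrix
$$
\Theta_n=\begin{pmatrix}\bar\alpha_n&\rho_n\\ \rho_n&-\alpha_n\end{pmatrix}
$$
act on the span of $\delta_n,\delta_{n+1}$. Then $\mathcal E=\mathcal L\mathcal M$ with $\mathcal L=\bigoplus_{n\in\Z}\Theta_{2n}$ and $\mathcal M=\bigoplus_{n\in\Z}\Theta_{2n+1}$. Likewise, $\mathcal C=\mathcal L\mathcal M$ with $\mathcal L=\Theta_0\oplus\Theta_2\oplus\cdots$ and $\mathcal M=1\oplus\Theta_1\oplus\Theta_3\oplus\cdots$.

\subsection{The Szeg\H{o} Cocycle}

We take two Szeg\H{o} steps at a time. For $z\in\partial\D$, set $\beta=2\omega$ and
\begin{gather*}
S(\alpha,z)=\frac1{\sqrt{1-|\alpha|^2}}\begin{pmatrix}z&-\bar\alpha\\-\alpha z&1\end{pmatrix},\\
A_z(y)=z^{-1}S(\alpha(y),z)\,S(\alpha(y-\omega),z).
\end{gather*}
The matrix $S(\alpha,z)$ preserves the form $|v_1|^2-|v_2|^2$ and has determinant $z$, so $A_z(y)\in\SU$. Moreover, $A_z(y)$ is Lipschitz in $z$, uniformly in $y$.

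Conjugacies will be functions on $2\T^d=\R^d/2\Z^d$, so we regard the phase $x$ as a point of $\R^d$. We write
$$
(B*A)(y)=B(y+\beta)A(y)B(y)^{-1}.
$$

\subsection{Spectral Measures and Generalized Eigenfunctions}

Fix $x$, let $U=\mathcal L\mathcal M$ be either $\mathcal C_x$ or $\mathcal E_x$, and let $\mu$ be the spectral measure of $U$ and an arbitrary nonzero vector. Below, $n$ ranges over $\Z_+$ in the first case and over $\Z$ in the second. The following lemma is a form of the Gesztesy--Zinchenko recursion \cite{GZ}.

\begin{Lemma}\label{l.u}
There are Borel functions $u_n:\partial\D\to\C^2\setminus\{0\}$ such that
\begin{equation}\label{e.rec}
u_{n+1}(z)=A_z(x+n\beta)\,u_n(z),
\end{equation}
$\int|u_n|^2\,d\mu\le2$, and, for every finitely supported sequence $c_n\in\C^2$,
\begin{equation}\label{e.bessel}
\int\Big|\sum_n\langle c_n,u_n(z)\rangle\Big|^2d\mu(z)\le2\sum_n|c_n|^2.
\end{equation}
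\end{Lemma}

\begin{proof}
Project orthogonally onto the cyclic subspace of the given vector, and identify this subspace with $L^2(\mu)$ by the spectral theorem. This gives a surjective contraction $W:\ell^2\to L^2(\mu)$ with $WU=zW$. Define
$$
f_n=W\delta_n,\qquad g_n=W\mathcal M^{-1}\delta_n,\qquad u_n=\begin{pmatrix}g_{2n}\\f_{2n}\end{pmatrix}.
$$
Both integral bounds hold because $\{f_n\}$ and $\{g_n\}$ are images of orthonormal sequences under a contraction.

Since $W\mathcal L=zW\mathcal M^{-1}$ and $W=(W\mathcal M^{-1})\mathcal M$, we have
$$
z\begin{pmatrix}g_{2n}\\g_{2n+1}\end{pmatrix}=\Theta_{2n}\begin{pmatrix}f_{2n}\\f_{2n+1}\end{pmatrix},\qquad
\begin{pmatrix}f_{2n+1}\\f_{2n+2}\end{pmatrix}=\Theta_{2n+1}\begin{pmatrix}g_{2n+1}\\g_{2n+2}\end{pmatrix}.
$$
Solving for the entries with the larger index gives
$$
\begin{pmatrix}f_{2n+1}\\zg_{2n+1}\end{pmatrix}=S(\alpha_{2n},z)u_n,\qquad
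zu_{n+1}=S(\alpha_{2n+1},z)\begin{pmatrix}f_{2n+1}\\zg_{2n+1}\end{pmatrix}.
$$
Hence \eqref{e.rec} holds $\mu$-almost everywhere.

These formulas also show that every $f_n$ vanishes almost everywhere on $\{u_0=0\}$. The $f_n$ span a dense subspace of $L^2(\mu)$, so this set is null. Choose a nowhere vanishing Borel version of $u_0$ and define the other $u_n$ everywhere by \eqref{e.rec}.
\end{proof}

\section{Quantitative Almost Reducibility}\label{sec.3}

Fix an integer $t>\max\{d,\tau\}$ and set
$$
b=40t,\qquad a=750t,\qquad s=780t,\qquad \ell=s+d+1.
$$
We write $X\lesssim Y$ or $X=O(Y)$ when the implied constant depends only on $d,\kappa,\tau$.

For a scalar or matrix function $F(y)=\sum_{k\in\frac12\Z^d}\hat F(k)e^{2\pi i\langle k,y\rangle}$ on $2\T^d$, and for $N\ge1$, let
$$
|F|_N=\sum_k\|\hat F(k)\|\,(1+|k|/N)^s,
$$
where $\|\cdot\|$ is the operator norm. This is a Banach algebra norm. It dominates $\|F\|_\infty$ and is nonincreasing in $N$. If $\det B=1$, then $|B^{-1}|_N=|B|_N$, since taking the adjugate is a linear isometry on $2\times2$ matrices.

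Let $\mathcal T_MF$ be the sum of the modes of $F$ with $|k|\le M$. For $|k|>M$ we have $1+|k|/M\le(2N/M)(1+|k|/N)$, and hence
\begin{equation}\label{e.tail}
|F-\mathcal T_MF|_M\le(2N/M)^s|F|_N.
\end{equation}
Our scales are $N_{j+1}=N_j^{3/2}$, where $N_0=N_0(d,\kappa,\tau)$ is large.

\begin{Proposition}\label{p.kam}
Let $\omega\in\mathrm{DC}(\kappa,\tau)$ and $\|\alpha\|_{C^\ell}\le\epsilon_0$, with $\epsilon_0(d,\kappa,\tau)$ small enough. For each $z\in\partial\D$ there is $J\in\SU$ with $\|J\|\le2$ such that one of the following holds.

{\rm (a)} $|\tr J|\ne2$, and $B*A_z=J$ for some continuous $B:2\T^d\to\SU$.

{\rm (b)} $|\tr J|=2$, and for infinitely many $j$ there is $B_j:2\T^d\to\SU$ with
\begin{equation}\label{e.Bj}
|B_j|_{N_j}\le N_j^{3t},\qquad\|B_j*A_z-J\|_\infty\le3N_j^{-b}.
\end{equation}
\end{Proposition}

The proof consists in iterating the next lemma.

\begin{Lemma}\label{l.step}
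Let $N\ge N_0$ and $M=N^{3/2}$. Suppose that $C\in\SU$ and $F:\T^d\to\su$ satisfy $\|C\|\le2$ and $|F|_N\le N^{-a}$. Then there are $Z:2\T^d\to\SU$, $C_+\in\SU$, and $F_+:\T^d\to\su$ with
$$
Z*(Ce^F)=C_+e^{F_+},\qquad|Z|_M\le M^t,\qquad|F_+|_M\le M^{-a}.
$$
In addition, one of the following holds:
\begin{itemize}
\item {\rm(Non-resonant step)} $|Z-I|_M\le M^{-b}$ and $\|C_+-C\|\le M^{-b}$.
\item {\rm(Resonant step)} $\|C_+-\varsigma I\|\le2M^{-b}$ for some $\varsigma\in\{1,-1\}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Put $\eta=M^{-b}$ and $e_k=e^{2\pi i\langle k,\beta\rangle}$ for $k\in\Z^d$. Since $t>\tau$ and $M$ is large, the Diophantine condition gives
\begin{equation}\label{e.dc}
|e_k-1|\ge2M^{-t}\ge2\eta\qquad\text{for }0<|k|\le2M.
\end{equation}
Call a matrix in $\SU$ \emph{non-resonant up to order $K$} if each of its eigenvalues $\xi$ satisfies $|\xi^2-e_k|\ge\eta$ for $0<|k|\le K$.

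\smallskip
\textbf{Removing a resonance.} If $C$ is non-resonant up to order $M$, set $m=0$, $Q=I$, and $C'=C$.

Otherwise, $|\xi^2-e_m|<\eta$ for an eigenvalue $\xi$ and some $0<|m|\le M$. If $\xi$ were real, we would have $|\xi^2-1|=\big||\xi^2|-|e_m|\big|<\eta$, so that $|e_m-1|<2\eta$, contrary to \eqref{e.dc}. Hence $C$ is elliptic, and $PCP^{-1}=\diag(e^{i\theta},e^{-i\theta})$ for some $P\in\SU$. Replacing $m$ by $-m$ if necessary, we have $|e^{2i\theta}-e_m|<\eta$. Then \eqref{e.dc} gives $2|\sin\theta|=|e^{2i\theta}-1|\ge M^{-t}$.

With $\sigma=\diag(1,-1)$ we have $P^{-1}=\sigma P^*\sigma$, and so
$$
C-(\cos\theta)I=i(\sin\theta)P^{-1}\sigma P=i(\sin\theta)\,\sigma P^*P.
$$
Taking norms, we find $\|P\|^2\le3/|\sin\theta|\le6M^t$. Set
$$
Q(y)=\diag\big(e^{-\pi i\langle m,y\rangle},e^{\pi i\langle m,y\rangle}\big)P.
$$
Then $C'=Q*C$ is the constant $\diag(e^{i\theta'},e^{-i\theta'})$ with $\theta'=\theta-\pi\langle m,\beta\rangle$, and $|e^{2i\theta'}-1|<\eta$. It follows that $\|C'-\varsigma I\|\le\eta$ for some sign $\varsigma$. By \eqref{e.dc}, it also follows that $C'$ is non-resonant up to order $2M$.

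In both cases, then, $|Q|_M\lesssim M^{t/2}$, the matrix $C'$ is non-resonant up to order $M+|m|$, and
$$
Q*(Ce^F)=C'e^{F'},\qquad F'=QFQ^{-1}.
$$
The map $F\mapsto QFQ^{-1}$ preserves $\Z^d$-periodicity and shifts Fourier modes by $0$ or $\pm m$. Write $F'=\widehat{F'}(0)+G+H$, where $G$ consists of the modes $0<|k|\le M+|m|$. All three terms take values in $\su$, and only $F-\mathcal T_MF$ contributes to $H$. Since $N^{-a}=M^{-500t}$ and $(N/M)^s=M^{-260t}$, we obtain from \eqref{e.tail} that
\begin{equation}\label{e.FH}
|F'|_M\lesssim M^{-499t},\qquad|H|_M\lesssim M^{-759t}.
\end{equation}

\smallskip
\textbf{The linearized equation.} We solve
\begin{equation}\label{e.coh}
Y(y)-C'^{-1}Y(y+\beta)C'=G(y)
\end{equation}
in the finite-dimensional real space of $\su$-valued trigonometric polynomials on $\T^d$ with modes $0<|k|\le M+|m|$. On the $k$-th Fourier coefficient, the left side acts as the operator $X\mapsto X-e_kC'^{-1}XC'$ on $\mathrm{sl}(2,\C)$. This operator has norm at most $5$. Its eigenvalues are $1-e_k$ and $1-e_k\xi^{\pm2}$, where $\xi^{\pm1}$ now denote the eigenvalues of $C'$, and all three have modulus at least $\eta$. By Cramer's rule, its inverse has norm $O(\eta^{-3})$. Thus the left side of \eqref{e.coh} is injective on our space, hence bijective, and the solution satisfies
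$$
|Y|_M\lesssim\eta^{-3}|F'|_M\lesssim M^{-379t}.
$$

\smallskip
\textbf{The new error.} Let $Z=e^YQ$ and $C_+=C'e^{\widehat{F'}(0)}$. By \eqref{e.coh},
$$
Z*(Ce^F)=C'e^{Y-G}e^{F'}e^{-Y}=C_+E,\qquad E=e^{-\widehat{F'}(0)}e^{Y-G}e^{F'}e^{-Y}.
$$
The four exponents in $E$ have norm $O(M^{-379t})$, and their sum is $H$. Expanding the exponentials in the Banach algebra, we get
$$
|E-I|_M\lesssim|H|_M+M^{-758t}\lesssim M^{-758t}.
$$
So $F_+=\log E$ takes values in $\su$ and satisfies $|F_+|_M\le M^{-a}$ when $N_0$ is large. The remaining assertions follow from the bounds on $Q$, $Y$, and $\widehat{F'}(0)$. The step is non-resonant if $m=0$ and resonant otherwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.kam}]
Let $C_0=\diag(z,z^{-1})$, which is the value of $A_z$ for $\alpha=0$. We have $|\alpha|_1\lesssim\|\alpha\|_{C^\ell}$. Expanding $(1-\alpha\bar\alpha)^{-1/2}$ in a power series, we see that $|C_0^{-1}A_z-I|_1\lesssim\epsilon_0$. For small $\epsilon_0$, therefore, $A_z=C_0e^{F_0}$ with $F_0:\T^d\to\su$ and $|F_0|_{N_0}\le N_0^{-a}$.

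Repeated application of Lemma~\ref{l.step} produces $Z_j,C_j,F_j$ for $j\ge1$. The lemma remains applicable because, by induction,
$$
\|C_j\|\le1+2\sum_{i=1}^jN_i^{-b}\le2.
$$
With $B_j=Z_j\cdots Z_1$ we have $B_j*A_z=C_je^{F_j}$. Since $\sum_{i\ge0}(2/3)^i=3$,
$$
|B_j|_{N_j}\le\prod_{i=1}^jN_i^t\le N_j^{3t},\qquad\|B_j*A_z-C_j\|_\infty\le N_j^{-b}.
$$

If infinitely many steps are resonant, then one sign $\varsigma$ occurs infinitely often, and (b) holds with $J=\varsigma I$.

Otherwise, $B_j$ converges uniformly to some $B$, and $C_j$ converges to some $J$, with $B*A_z=J$. For large $j$ we have $\|C_j-J\|\le\sum_{i>j}N_i^{-b}\le N_j^{-b}$. Hence (a) holds if $|\tr J|\neq2$, and (b) holds if $|\tr J|=2$.
\end{proof}

\section{An Upper Bound for the Spectral Measures}\label{sec.4}

Let $\mu$ and $u(z)=\{u_n(z)\}$ be as in Lemma~\ref{l.u}. On $(\C^2)^L$ we use the norm $\|v\|_L^2=\sum_{0\le n<L}|v_n|^2$, and longer sequences are restricted to $0\le n<L$. For a subspace $V\subset(\C^2)^L$, define the Borel set
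$$
X(V)=\big\{z\in\partial\D:\dist(u(z),V)\le\tfrac12\|u(z)\|_L\big\}.
$$

\begin{Lemma}\label{l.dim}
We have $\int_{X(V)}\|u(z)\|_L^2\,d\mu(z)\le3\dim V$.
\end{Lemma}

\begin{proof}
Let $P_V$ be the orthogonal projection onto $V$. Summing \eqref{e.bessel} over an orthonormal basis of $V$ gives $\int\|P_Vu\|_L^2\,d\mu\le2\dim V$. On $X(V)$ we have $\|u\|_L^2\le\frac43\|P_Vu\|_L^2$.
\end{proof}

To verify that a point lies in $X(V)$, we use variation of constants.

\begin{Lemma}\label{l.duh}
Let $v_{n+1}=(T_n+E_n)v_n$ and $\tilde v_{n+1}=T_n\tilde v_n$, with $\tilde v_0=v_0$. Suppose that $\|E_n\|\le\epsilon$ and $\|T_{n-1}\cdots T_m\|\le\Gamma$ for $0\le m\le n<L$. Then
$$
\|v-\tilde v\|_L\le L\Gamma\epsilon\|v\|_L.
$$
\end{Lemma}

\begin{proof}
We have $v_n-\tilde v_n=\sum_{0\le m<n}T_{n-1}\cdots T_{m+1}E_mv_m$. By Cauchy--Schwarz, this has norm at most $\Gamma\epsilon\sqrt L\,\|v\|_L$ for each $n<L$.
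\end{proof}

We come to the main point of the paper.

\begin{Proposition}\label{p.null}
The set of $z$ that satisfy alternative {\rm(b)} of Proposition~\ref{p.kam} is $\mu$-null.
\end{Proposition}

\begin{proof}
Given $j$, write $N=N_j$ and $L=\lceil N^{15t}\rceil$. Let $V_j\subset(\C^2)^L$ be spanned by the sequences
$$
n\mapsto\varsigma^ne^{2\pi in\langle k,\beta\rangle}(c+nc'),
$$
where $\varsigma=\pm1$, $c,c'\in\C^2$, and $k\in\frac12\Z^d$ with $|k|\le N^2$. Then $\dim V_j\lesssim N^{2d}$. By Lemma~\ref{l.dim}, the set
$$
K_j=\big\{z\in X(V_j):\|u(z)\|_L^2\ge N^{2t}\big\}
$$
satisfies $\mu(K_j)\lesssim N^{2d-2t}\le N_j^{-2}$. By the Borel--Cantelli lemma, it is enough to show that a point $z$ satisfying (b) lies in infinitely many $K_j$.

Fix such a $z$, and take a large $j$ for which \eqref{e.Bj} holds. Since $\tr J=2\varsigma$ with $\varsigma=\pm1$, we have $(\varsigma J-I)^2=0$. Thus
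\begin{equation}\label{e.Jn}
J^n=\varsigma^n\big(I+n(\varsigma J-I)\big),
\end{equation}
and $\|J^n\|\le3L$ for $0\le n<L$. Put
$$
v_n=B_j(x+n\beta)u_n(z),\qquad\tilde v_n=J^nv_0.
$$
Then $N^{-3t}|u_n|\le|v_n|\le N^{3t}|u_n|$ and $v_{n+1}=(B_j*A_z)(x+n\beta)v_n$. Lemma~\ref{l.duh} yields
\begin{equation}\label{e.vv}
\|v-\tilde v\|_L\le9L^2N^{-b}\|v\|_L\lesssim N^{-10t}\|v\|_L.
\end{equation}

\smallskip
\textbf{The solution is close to $V_j$.} Let $\Pi=\mathcal T_{N^2}(B_j^{-1})$. Then $\|\Pi\|_\infty\le N^{3t}$, and $\|B_j^{-1}-\Pi\|_\infty\lesssim N^{3t-s}$ by \eqref{e.tail}. By \eqref{e.Jn}, the sequence $\tilde u_n=\Pi(x+n\beta)\tilde v_n$ belongs to $V_j$. Evaluating the matrices at $x+n\beta$, we have
$$
u_n-\tilde u_n=(B_j^{-1}-\Pi)v_n+\Pi(v_n-\tilde v_n).
$$
Hence, by \eqref{e.vv},
$$
\|u-\tilde u\|_L\lesssim(N^{3t-s}+N^{-7t})\|v\|_L\lesssim N^{-4t}\|u\|_L.
$$
So $z\in X(V_j)$ if $j$ is large.

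\smallskip
\textbf{The solution has large norm.} As in Gordon's lemma \cite{G}, we use the identity $v_0=2\varsigma^n\tilde v_n-\tilde v_{2n}$, which follows from \eqref{e.Jn}. It gives $|v_0|^2\le5(|\tilde v_n|^2+|\tilde v_{2n}|^2)$. Summing over $0\le n<L/2$ and using \eqref{e.vv}, we obtain $L|v_0|^2\le20\|\tilde v\|_L^2\lesssim\|v\|_L^2$. Therefore
$$
\|u\|_L^2\ge N^{-6t}\|v\|_L^2\gtrsim N^{-12t}L|u_0(z)|^2\ge N^{3t}|u_0(z)|^2.
$$
Since $u_0(z)\ne0$, we conclude that $\|u\|_L^2\ge N^{2t}$ for large $j$. Thus $z\in K_j$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec.5}

We first deal with the gaps of the essential spectrum. We then consider the spectral parameters in alternative (a) of Proposition~\ref{p.kam}, and finally put the pieces together.

\subsection{Eigenvalues in the Gaps}\label{ss.disc}

The following is standard; compare \cite[Section~10.16]{Simon2}.

\begin{Proposition}\label{p.gaps}
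There is a set $\Sigma$ such that $\sigma(\mathcal E_x)=\sigma_{\mathrm{ess}}(\mathcal C_x)=\Sigma$ for all $x$. Each component of $\partial\D\setminus\Sigma$ contains at most one eigenvalue of $\mathcal C_x$.
\end{Proposition}

\begin{proof}
In the factorization of $\mathcal E_x$, replace $\Theta_{-1}$ by the unitary matrix
$$
\diag\Big(\frac{1+\bar\alpha_{-1}}{1+\alpha_{-1}},\,1\Big).
$$
The difference of these two blocks has determinant zero. We thus obtain a unitary $\mathcal E_x'=\mathcal C_x^-\oplus\mathcal C_x$ for which $\mathcal E_x-\mathcal E_x'$ has rank one. By Weyl's theorem, $\sigma_{\mathrm{ess}}(\mathcal C_x)\subset\sigma(\mathcal E_x)$.

Conversely, let $y\in\T^d$, $z\in\sigma(\mathcal E_y)$, and $\epsilon>0$. Choose a finitely supported unit vector $\psi$ with $\|(\mathcal E_y-z)\psi\|<\epsilon$, and choose $n_i\to\infty$ with $x+n_i\beta\to y$ in $\T^d$. The translates $\psi_i=\psi(\cdot-2n_i)$ tend weakly to zero, and for large $i$,
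$$
\|(\mathcal C_x-z)\psi_i\|=\|(\mathcal E_{x+n_i\beta}-z)\psi\|<\epsilon.
$$
As $\epsilon$ is arbitrary, $z\in\sigma_{\mathrm{ess}}(\mathcal C_x)$. So $\sigma(\mathcal E_y)\subset\sigma_{\mathrm{ess}}(\mathcal C_x)\subset\sigma(\mathcal E_x)$ for all $x,y$, which proves the first claim.

A component of $\partial\D\setminus\Sigma$ has the form $\{z\in\partial\D:|z-w|<R\}$, where $w$ is its midpoint. If it contained two eigenvalues of $\mathcal C_x$, some nonzero combination $\psi$ of the two eigenvectors would satisfy $\mathcal E_x\psi=\mathcal E_x'\psi$. The spectral theorem would then give
$$
R\|\psi\|\le\|(\mathcal E_x-w)\psi\|=\|(\mathcal C_x-w)\psi\|<R\|\psi\|,
$$
which is impossible.
\end{proof}

\subsection{Reducible Cocycles}\label{ss.red}

Let $\mathcal B$ and $\mathcal H$ be the sets of spectral parameters that satisfy alternative (a) with $|\tr J|<2$ and with $|\tr J|>2$, respectively.

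The first lemma is usually obtained from subordinacy theory; see \cite{S96}, \cite[Section~10.9]{Simon2}, and \cite{GDO}. Here it is another consequence of Lemma~\ref{l.dim}.

\begin{Lemma}\label{l.ell}
For every spectral measure $\mu$ of $\mathcal C_x$ or $\mathcal E_x$, the set $\mathcal B$ is null for the singular part of $\mu$.
\end{Lemma}

\begin{proof}
The finite measure $d\nu=|u_0|^2d\mu$ is equivalent to $\mu$. By the differentiation theorem for singular measures \cite[Theorem~7.15]{R}, the singular part of $\nu$ is carried by the points $w$ such that $\nu(\mathcal I)/|\mathcal I|\to\infty$ as arcs $\mathcal I$ centered at $w$ shrink to $w$. We show that no $w\in\mathcal B$ has this property.

Put $T_n=A_w(x+n\beta)$. Since $w\in\mathcal B$, there is $\Gamma\ge1$ that bounds the norms of all products $T_{n-1}\cdots T_m$ and of their inverses. Enlarge $\Gamma$ so that also $\|A_z-A_w\|_\infty\le\Gamma|z-w|$. Let
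$$
\mathcal I_L=\big\{z\in\partial\D:|z-w|\le(2\Gamma^2L)^{-1}\big\},
$$
and let $V\subset(\C^2)^L$ be the two-dimensional space of solutions of $\tilde u_{n+1}=T_n\tilde u_n$.

For $z\in\mathcal I_L$, take $\tilde u\in V$ with $\tilde u_0=u_0(z)$. Lemma~\ref{l.duh} gives $\|u(z)-\tilde u\|_L\le\frac12\|u(z)\|_L$. Hence $z\in X(V)$ and
$$
\tfrac32\|u(z)\|_L\ge\|\tilde u\|_L\ge\Gamma^{-1}\sqrt L\,|u_0(z)|.
$$
By Lemma~\ref{l.dim}, $\nu(\mathcal I_L)\le14\Gamma^2/L$. Thus $\nu(\mathcal I_L)/|\mathcal I_L|$ stays bounded as $L\to\infty$.
\end{proof}

The second lemma is a special case of the CMV version of Johnson's theorem \cite{DFLY}. We use the usual quadratic form argument.

\begin{Lemma}\label{l.hyp}
The sets $\mathcal H$ and $\Sigma$ are disjoint.
\end{Lemma}

\begin{proof}
Let $w\in\mathcal H$. After multiplying $B$ by a constant matrix, we may assume that $B*A_w=\diag(\xi,\xi^{-1})$ with $|\xi|>1$. Let $q(v)=|v_1|^2-|v_2|^2$. The form $q((B*A_w)v)-q(v)$ is positive definite. Hence there are $c>0$ and an open arc $\mathcal I\ni w$ such that
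$$
q\big((B*A_z)(y)v\big)-q(v)\ge c|v|^2\qquad\text{for all }z\in\mathcal I,\ y\in\R^d,\ v\in\C^2.
$$

Let $\mu$ be any spectral measure of $\mathcal E_x$, and set
$$
m_n=\int_{\mathcal I}|B(x+n\beta)u_n(z)|^2\,d\mu(z),\qquad n\in\Z.
$$
This sequence is bounded by Lemma~\ref{l.u}. Summing the previous inequality along the solution and integrating over $\mathcal I$, we get
$$
c\sum_{-L\le n<L}m_n\le m_L+m_{-L}.
$$
So $\{m_n\}$ is summable. The right side then tends to zero, which forces $m_0=0$. Since $u_0$ vanishes nowhere, $\mu(\mathcal I)=0$. As $\mu$ was arbitrary, $w\notin\sigma(\mathcal E_x)=\Sigma$.
\end{proof}

\subsection{Absolute Continuity}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Take $\ell$ and $\epsilon_0$ as in Section~\ref{sec.3}. Fix $x$, and let $\mu$ be any spectral measure of $\mathcal C_x$ or $\mathcal E_x$. By Proposition~\ref{p.kam} and Lemma~\ref{l.hyp}, every point of $\Sigma$ either belongs to $\mathcal B$ or satisfies alternative (b). Both sets are null for the singular part of $\mu$, by Lemma~\ref{l.ell} and Proposition~\ref{p.null}. Hence $\mu|_\Sigma$ is absolutely continuous. Proposition~\ref{p.gaps} shows that $\Sigma$ is the whole spectrum of $\mathcal E_x$ and the essential spectrum of $\mathcal C_x$, and it gives the statement about eigenvalues.
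\end{proof}

\appendix

\section{The Dependence of the Threshold on $h$}\label{app}

Every trigonometric polynomial belongs to $C^\omega_r$ for all $r$. The next result therefore shows that $\lambda_0$ cannot be chosen independently of $h$. Its proof uses Herman's subharmonicity method \cite{H}; see \cite{DK,Z} for earlier results on positive Lyapunov exponents of Szeg\H{o} cocycles.

\begin{Proposition}
For every $\lambda\in(0,1)$ and $\omega\in\mathrm{DC}(\kappa,\tau)$, there is a real trigonometric polynomial $h$ such that, for $\alpha=\lambda e^{2\pi ih}$ and almost every $x$, the matrix $\mathcal E_x$ has no absolutely continuous spectrum.
\end{Proposition}

\begin{proof}
We let $h$ depend on the first coordinate only, so we may assume that $d=1$. Denote by $\gamma(h,z)$ the Lyapunov exponent of $S(\lambda e^{2\pi ih(\cdot)},z)$ over the rotation by $\omega$. We use two published results.
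\begin{itemize}
\item If $\gamma(h,z)>0$ for all $z\in\partial\D$, then $\mathcal E_x$ has no absolutely continuous spectrum for almost every $x$. This is the Ishii--Pastur theorem; see \cite[Theorem~10.5.7]{Simon2} and \cite{GDO}.
\item For an irrational frequency, the Lyapunov exponent of a one-frequency analytic matrix cocycle is continuous with respect to uniform convergence in a strip \cite[Theorem~1.5]{AJS}.
\end{itemize}

Choose $p$ with $\sqrt{1-\lambda^2}<p<1$. Since $\omega$ is Diophantine, there is a real analytic $h_*$ with
$$
h_*(y)-h_*(y+\omega)=\frac1\pi\Im\log(1+pe^{-2\pi iy}),
$$
because the right side is real analytic and has mean zero. Let $D(y)=\diag(1,e^{2\pi ih_*(y)})$ and $\zeta=e^{2\pi iy}$. Then $S(\lambda e^{2\pi ih_*(y)},z)=D(y)S(\lambda,z)D(y)^{-1}$, and so
$$
\zeta\,D(y+\omega)^{-1}S(\lambda e^{2\pi ih_*(y)},z)D(y)=\diag\Big(\zeta,\frac{\zeta+p}{1+p\zeta}\Big)S(\lambda,z)=:T(\zeta).
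$$
The cocycle $T$ has Lyapunov exponent $\gamma(h_*,z)$ and is holomorphic near $\overline\D$. The matrix $T(0)$ has spectral radius $p/\sqrt{1-\lambda^2}$. By subharmonicity, the mean of $\log\|T(e^{2\pi i(n-1)\omega}\zeta)\cdots T(\zeta)\|$ over $\partial\D$ is at least $\log\|T(0)^n\|$. Hence
$$
\gamma(h_*,z)\ge\log\frac p{\sqrt{1-\lambda^2}}>0\qquad\text{for all }z\in\partial\D.
$$
The Fourier partial sums of $h_*$ converge uniformly in a strip. By continuity and the compactness of $\partial\D$, a sufficiently long partial sum $h$ satisfies $\gamma(h,z)>0$ for all $z\in\partial\D$. The Ishii--Pastur theorem now applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Avi} A.\ Avila, The absolutely continuous spectrum of the almost Mathieu operator, arXiv:0810.2965.

\bibitem{AJ} A.\ Avila, S.\ Jitomirskaya, Almost localization and almost reducibility, \emph{J.\ Eur.\ Math.\ Soc.} \textbf{12} (2010), 93--131.

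\bibitem{AJS} A.\ Avila, S.\ Jitomirskaya, C.\ Sadel, Complex one-frequency cocycles, \emph{J.\ Eur.\ Math.\ Soc.} \textbf{16} (2014), 1915--1935.

\bibitem{Cai} A.\ Cai, The absolutely continuous spectrum of finitely differentiable quasi-periodic Schr\"odinger operators, arXiv:2103.15525.

\bibitem{CCYZ} A.\ Cai, C.\ Chavaudret, J.\ You, Q.\ Zhou, Sharp H\"older continuity of the Lyapunov exponent of finitely differentiable quasi-periodic cocycles, \emph{Math.\ Z.} \textbf{291} (2019), 931--958.

\bibitem{DFLY} D.\ Damanik, J.\ Fillman, M.\ Lukic, W.\ Yessen, Characterizations of uniform hyperbolicity and spectra of CMV matrices, \emph{Discrete Contin.\ Dyn.\ Syst.\ Ser.\ S} \textbf{9} (2016), 1009--1023.

\bibitem{DK} D.\ Damanik, H.\ Kr\"uger, Almost periodic Szeg\H{o} cocycles with uniformly positive Lyapunov exponents, arXiv:0802.3547.

\bibitem{DS} E.\ Dinaburg, Ya.\ Sinai, The one-dimensional Schr\"odinger equation with a quasi-periodic potential, \emph{Funct.\ Anal.\ Appl.} \textbf{9} (1975), 279--289.

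\bibitem{Eli92} L.\ H.\ Eliasson, Floquet solutions for the 1-dimensional quasi-periodic Schr\"odinger equation, \emph{Comm.\ Math.\ Phys.} \textbf{146} (1992), 447--482.

\bibitem{GZ} F.\ Gesztesy, M.\ Zinchenko, Weyl--Titchmarsh theory for CMV operators associated with orthogonal polynomials on the unit circle, \emph{J.\ Approx.\ Theory} \textbf{139} (2006), 172--213.

\bibitem{G} A.\ Gordon, On the point spectrum of the one-dimensional Schr\"odinger operator, \emph{Uspekhi Mat.\ Nauk} \textbf{31} (1976), 257--258.

\bibitem{GDO} S.\ Guo, D.\ Damanik, D.\ Ong, Subordinacy theory for extended CMV matrices, arXiv:2005.04696.

\bibitem{H} M.\ Herman, Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2, \emph{Comment.\ Math.\ Helv.} \textbf{58} (1983), 453--502.

\bibitem{HY} X.\ Hou, J.\ You, Almost reducibility and non-perturbative reducibility of quasi-periodic linear systems, \emph{Invent.\ Math.} \textbf{190} (2012), 209--260.

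\bibitem{LS} Y.\ Last, B.\ Simon, Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schr\"odinger operators, \emph{Invent.\ Math.} \textbf{135} (1999), 329--367.

\bibitem{LYZZ} M.\ Leguil, J.\ You, Z.\ Zhao, Q.\ Zhou, Asymptotics of spectral gaps of quasi-periodic Schr\"odinger operators, arXiv:1712.04700.

\bibitem{LDZ} L.\ Li, D.\ Damanik, Q.\ Zhou, Absolutely continuous spectrum for CMV matrices with small quasi-periodic Verblunsky coefficients, \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{375} (2022), 6093--6125.

\bibitem{MP} J.\ Moser, J.\ P\"oschel, An extension of a result by Dinaburg and Sinai on quasi-periodic potentials, \emph{Comment.\ Math.\ Helv.} \textbf{59} (1984), 39--85.

\bibitem{R} W.\ Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, 1987.

\bibitem{S96} B.\ Simon, Bounded eigenfunctions and absolutely continuous spectra for one-dimensional Schr\"odinger operators, \emph{Proc.\ Amer.\ Math.\ Soc.} \textbf{124} (1996), 3361--3369.

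\bibitem{Simon1} B.\ Simon, \emph{Orthogonal Polynomials on the Unit Circle. Part 1: Classical Theory}, Amer.\ Math.\ Soc., 2005.

\bibitem{Simon2} B.\ Simon, \emph{Orthogonal Polynomials on the Unit Circle. Part 2: Spectral Theory}, Amer.\ Math.\ Soc., 2005.

\bibitem{WY} X.\ Wang, J.\ You, Admissible Fourier lengths, KAM reducibility, and spectral applications, arXiv:2609.11025.

\bibitem{YLZ} X.\ Yang, L.\ Li, Q.\ Zhou, Spectral transitions and singular continuous spectrum in a new family of quasi-periodic quantum walks, arXiv:2601.20081.

\bibitem{Z} Z.\ Zhang, Positive Lyapunov exponents for quasiperiodic Szeg\H{o} cocycles, arXiv:1204.2234.

\end{thebibliography}

\end{document}
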